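# Hidden gauge symmetries in the SME gravity sector: The case of generic explicit Lorentz violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A method that produces gauge symmetries of arbitrary differential order is developed for the minimal gravity sector of the Standard Model Extension, in vacuum and in the first-order formalism. It is proved that for generic nondynamical coefficients, however small, the action has nontrivial gauge symmetries, even though local Lorentz transformations and covariant diffeomorphisms are broken. For the same coefficients, smooth local solutions are shown to exist. These solutions have a flat Lorentz connection, all their linear perturbations are pure gauge, and their metric is not determined by initial data. Small coefficients that admit no solution are also exhibited.

---

The Standard Model Extension [1] (SME) describes Lorentz violation by coupling background coefficients to the conventional fields. In its gravity sector, nondynamical coefficients may conflict with the Bianchi identities [2]. Counting arguments suggest that the conflict can be avoided by extra modes or by restrictions on the curvature [3], whereas perturbative arguments point to an inconsistency [4]. Solutions have been found for special backgrounds or in the linearized theory [5]. As a recent review stresses, the counting does not guarantee that solutions exist [6].

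The closest work is that of Bonder and Corral [7,8]. They test whether local Lorentz transformations or covariant diffeomorphisms survive in the minimal sector. Both fail for arbitrary coefficients, and this failure is taken to mean that no symmetry is left. They also argue that the Bianchi identities at most restrict the coefficients, and they assume that small coefficients leave the initial value problem intact [8]. Later analyses consider the same transformations [6,9]. Here it is shown that other symmetries survive, and these are completely determined on an open class of solutions. That class is proved to be nonempty for generic smooth coefficients, with no symmetry ansatz or weak-field approximation.

The dynamical variables are an invertible vierbein $e^a$ and a Lorentz connection $\omega^{ab}$, with curvature $R$, torsion $T^a$ and covariant exterior derivative $\mathrm D$. All fields are smooth and defined on a coordinate ball, and $i_\mu$ is the inner product with $\partial_\mu$. The $n$-jet of a field is its Taylor polynomial of degree $n$. Forms with two antisymmetric Lorentz indexes are regarded as $\mathfrak{so}(1,3)$ valued, with commutator $[\,,]$ and pairing $\langle f,B\rangle=f^{ab}\wedge B_{ab}$. The action of Ref. [7] is

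$$S=\frac1{2\kappa}\int\langle R,B\rangle,\qquad B_{ab}=K_{abcd}\,e^c\wedge e^d,\qquad K=\epsilon+k, \tag{1}$$

where $k_{abcd}=k_{[ab][cd]}$ consists of 36 prescribed functions. This is a BF action [10] with a restricted $B=K(e\wedge e)$, as in Plebański's formulation of gravity [11].

Any variation of the vierbein can be written as $\delta e^a=\theta^\mu e^a_\mu$, where the $\theta^\mu$ are 1-forms. Then $\delta B=\theta\cdot B\equiv\theta^\mu\wedge i_\mu B$, and

$$2\kappa\,\delta S=\int\big(\langle\delta\omega,\mathcal E\rangle+\theta^\mu\wedge\mathcal E_\mu\big),\qquad \mathcal E=\mathrm DB,\qquad \mathcal E_\mu=\langle R,i_\mu B\rangle. \tag{2}$$

The Bianchi identities are $\mathrm DR=0$ and $\mathrm D\mathcal E=[R,B]$.

A gauge symmetry is an off-shell invariance generated by a linear differential operator, possibly field dependent, that acts on arbitrary functions. It is trivial if it vanishes on every solution [12]. To find such symmetries, consider triples $z=(\alpha,\theta,\lambda)$, where $\alpha$ is a Lorentz-valued 1-form and $\lambda$ is a Lorentz-valued 0-form, and define

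$$Pz=\theta\cdot B+[\lambda,B]-\mathrm D\alpha. \tag{3}$$

For $z$ of compact support, the variation $\delta e^a=\theta^\mu e^a_\mu$, $\delta\omega=\mathrm D\lambda$ gives, by the Bianchi identities,

$$2\kappa\,\delta S=\int\langle R,\theta\cdot B+[\lambda,B]\rangle=\int\langle R,Pz\rangle. \tag{4}$$

Thus every compactly supported solution of $Pz=0$ is an invariance. The term $\mathrm D\alpha$, which is the shift symmetry of BF theory, makes this equation underdetermined. It can be solved without integrations by adapting the algebraic inversion of Nash and Gromov (Sec. 2.3.8 of Ref. [13]), as follows.

*Step 1.* For a Lorentz-valued 2-form $f$, write the system

$$\mathrm Df=0,\qquad \langle f,i_\mu B\rangle=0,\qquad [f,B]=0,\qquad \langle f,\mathrm Di_\mu B\rangle=0. \tag{5}$$

Up to signs, the first three expressions are the components of the formal adjoint $P^\dagger f$. The fourth equals $\mathrm d\langle f,i_\mu B\rangle-\langle\mathrm Df,i_\mu B\rangle$, so it is also a differential expression in $P^\dagger f$.

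*Step 2.* At each point, let $\Sigma_n$ be the matrix that sends the $n$-jet of $f$ to the $(n-1)$-jet of $\mathrm Df$ and the $n$-jets of the other three expressions. Its entries are polynomials in the $(n+1)$-jet of $B$ and the $n$-jet of $\omega$. Set $\Delta=\det(\Sigma_n^T\Sigma_n)$. A configuration is called *regular* where $\Delta\ne0$, that is, where $\Sigma_n$ is injective. Cramer's rule gives a differential operator $L$, with polynomial coefficients, such that

$$LP^\dagger f=\Delta f,\qquad PN=\Delta,\qquad N\equiv L^\dagger. \tag{6}$$

The second identity is the adjoint of the first.

*Step 3.* Define

$$\Gamma z=\Delta^2z-N\big(\Delta\,Pz-2\,\mathrm d\Delta\wedge\alpha\big). \tag{7}$$

This operator is polynomial in the fields and their derivatives. The difficulty is to prove that it is not trivial, since $\Delta$ could vanish on every solution.

**Theorem.** *There are an integer $n$ and a nonzero polynomial $\mathcal P$ in the $(n+1)$-jet of $k$ with the following properties.*

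*(i) For every $k$, the transformation*

$$\delta e^a=\tilde\theta^\mu e^a_\mu,\qquad \delta\omega=\mathrm D\tilde\lambda,\qquad (\tilde\alpha,\tilde\theta,\tilde\lambda)=\Gamma z, \tag{8}$$

*is a gauge symmetry of the action (1).*

*(ii) A regular solution on a ball has $R=0$. Every solution of the equations linearized about it has the form (8), with $z$ compactly supported if the perturbation is. In particular, on such a solution the symmetry (8) does not vanish, and it contains every gauge symmetry of any order.*

*(iii) If $\mathcal P\neq0$ at a point, a smooth regular solution exists near that point.*

*(iv) Let $U_1\Subset U_2\Subset U$ be concentric balls, and fix a regular solution on $U$. Any solution sufficiently close to it in $C^\infty(U)$ agrees on $U_1$ with a solution that equals the fixed one outside $U_2$.*

The jets with $\mathcal P\ne0$ are open and dense, so they include arbitrarily small ones. By Baire's theorem, for generic smooth $k$ the hypothesis of (iii) holds on an open dense set of points. For these coefficients the symmetry (8) is nontrivial.

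**Proof of (i) and (ii).** Since $P(\Delta^2z)=\Delta(\Delta Pz-2\,\mathrm d\Delta\wedge\alpha)$, Eq. (6) gives $P\Gamma=0$ off shell. Equation (4) then proves (i).

By the Bianchi identities, the components of $P^\dagger R$ are, up to signs, $0$, $\mathcal E_\mu$ and $\mathrm D\mathcal E$. Hence $\Delta R=LP^\dagger R$ vanishes on every solution, and $R=0$ on a regular one. Linearizing this identity about a regular solution shows that a perturbation solving the linearized equations has $\delta R=\mathrm D\delta\omega=0$.

The connection is flat, so the Poincaré lemma gives $\delta\omega=\mathrm D\lambda$. The equation $\delta\mathcal E=0$ becomes $\mathrm D(\theta\cdot B+[\lambda,B])=0$, and a second use of the lemma gives an $\alpha$ with $Pz=0$. Both steps preserve compact support, because the compactly supported cohomology of a 4-ball vanishes in degrees one and two. Equation (7) now gives $\Gamma(z/\Delta^2)=z$, which is the required form. This covers every gauge symmetry, since on a solution a gauge symmetry solves the linearized equations.

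Finally, $\delta e^a=e^a$, $\delta\omega=0$ solves the linearized equations, because $\mathcal E$ and $\mathcal E_\mu$ are homogeneous in the vierbein. Multiply its parameter by a cutoff that equals one near a point. The result is a compactly supported transformation (8) that rescales the vierbein near that point. ∎

The proof of (iii) requires three lemmas. They concern the case $\omega=0$ and $\mathrm dB=0$, in which $\mathrm Di_\mu B=\partial_\mu B$. Gromov's results on generic operators do not apply directly, because the coefficients of $P$ have a special form and obey $\mathrm dB=0$.

Write $B_0=B(0)$, and let $V$ be the space of constant forms $\theta\cdot B_0+[\lambda,B_0]$. Its annihilator $Y$ consists of the constant $f$ that solve the second and third equations in (5) at the origin. Let $Y'\subset Y$ be the subspace on which the fourth equation also holds. Two conditions are used:

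- **(C1)** For some covector $p$, the map $f\mapsto p\wedge f$ is injective on $Y$.
- **(C2)** For every complex $p\ne0$, this map is injective on the complexification of $Y'$.

Condition (C1) says that some minor, polynomial in $(B_0,p)$, is nonzero. Thus $p$ can be taken real if $B_0$ is real.

**Lemma 1.** *Assume (C1). For every homogeneous polynomial 2-form $\zeta$ of degree $m$, there is a closed one $\beta$, of the same degree, such that $\beta-\zeta$ is $V$ valued. Moreover, the closed $Y$-valued homogeneous 2-forms of degree $m$ span a space of dimension $O(m^2)$.*

**Proof.** Choose linear coordinates with $p=\mathrm dt$. The annihilator of $V+\mathrm dt\wedge\{\text{1-forms}\}$ is $\{f\in Y:\mathrm dt\wedge f=0\}$, which is zero. So there is a space $Z$ of constant Lorentz-valued 1-forms that $\mathrm dt\,\wedge$ maps isomorphically onto a complement of $V$.

For $Z$-valued $\alpha$, the condition $\mathrm d\alpha-\zeta\in V$ expresses $\partial_t\alpha$ through $\zeta$ and the spatial derivatives of $\alpha$, with constant coefficients. Starting from $\alpha=0$ at $t=0$, recursion in powers of $t$ gives a homogeneous solution of degree $m+1$. Take $\beta=\mathrm d\alpha$.

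For $Y$-valued $f$, the equation $\mathrm df=0$ likewise fixes $\partial_tf$. Hence $f$ is determined by its components at $t=0$, which are homogeneous polynomials in three variables. ∎

**Lemma 2.** *Some complex closed $B$, affine in $x$, satisfies (C1) and (C2).*

**Proof.** Over the complex numbers the internal metric can be taken to be $\delta_{ab}$. Fix distinct numbers $\sigma_a$, let $\star$ be the Euclidean dual, and set, with no sums,

$$(B_0)_{ab}=\mathrm dx^a\wedge\mathrm dx^b+\tau(\sigma_a+\sigma_b)\star(\mathrm dx^a\wedge\mathrm dx^b).$$

For small $\tau$ these forms are a basis. Their products $(B_0)_{ab}\wedge(B_0)_{cd}=M_{ab,cd}\,\mathrm d^4x$ are

$$M=\epsilon+2\tau W+O(\tau^2),\qquad W_{ab,cd}=(\sigma_a+\sigma_b)(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}).$$

Write $f^{ab}=\Psi^{ab,cd}(B_0)_{cd}$. The traceless $\theta$ act on 2-forms as the full orthogonal algebra of the wedge product, since $\mathfrak{sl}(4,\mathbb C)\simeq\mathfrak{so}(6,\mathbb C)$, and the trace of $\theta$ acts by rescaling. Therefore $f\in Y$ if and only if $\Psi$ is symmetric under the exchange of pairs and

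$$\Psi\cdot M=0,\qquad \Psi\cdot\tau^{-1}(\lambda\cdot M)=0\quad\text{for all }\lambda. \tag{9}$$

Here $\lambda\cdot M$ is the Lorentz variation of $M$, and the dot after $\Psi$ denotes full contraction. Since $\lambda\cdot\epsilon=0$, these equations extend continuously to $\tau=0$.

At $\tau=0$, pair symmetry and $p\wedge f=0$ say that $\Psi$ is a linearized Riemann tensor,

$$\Psi_{ab,cd}=p_ap_ch_{bd}-p_bp_ch_{ad}-p_ap_dh_{bc}+p_bp_dh_{ac},$$

with $h$ symmetric. The last equation in (9) becomes $\sum_{a,b}r_{ab}\lambda_{ab}(\sigma_a-\sigma_b)=0$, where $r$ is the Ricci contraction of $\Psi$. Hence $r$ and its Einstein tensor $G$ are diagonal. Moreover $Gp=0$. If exactly $q$ components of $p$ vanish, $G$ therefore has at most $q$ nonzero entries.

The map $\Psi\mapsto G$ is injective when $p^2\ne0$. When $p^2=0$, its kernel consists of the two graviton polarizations. This leaves two cases:

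- If $p^2\ne0$, the solutions $\Psi$ span at most $q$ dimensions, and $[p]\in\mathbb{CP}^3$ ranges over a set of dimension $3-q$.
- If $p^2=0$, they span at most $q+2$ dimensions, and $[p]$ ranges over a set of dimension $2-q$.

In particular, $p=(1,1,1,1)$ admits only $\Psi=0$. Also, the rays $[\Psi]$ that occur for some $p\ne0$ form a projective variety of dimension at most three, so four generic linear forms $\ell_\mu(\Psi)$ have no common zero on it. By compactness of the projective spaces, the injectivity at $p=(1,1,1,1)$ and the absence of common zeros persist for small $\tau\ne0$. Fix such a $\tau$. Then (C1) holds.

Choose constant 2-forms $C_\mu$ with $\langle f,C_\mu\rangle=\ell_\mu(\Psi)\,\mathrm d^4x$ on $Y$. Lemma 1, applied to $\zeta=x^\mu C_\mu$, gives a closed linear $\beta$ with $\langle f,\partial_\mu\beta\rangle=\langle f,C_\mu\rangle$ on $Y$. Then $B=B_0+\beta$ satisfies (C2). ∎

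**Lemma 3.** *For some $n$, the regular jets are dense among the $(n+1)$-jets of real closed 2-forms $B$.*

**Proof.** Let $B$ range over complex closed formal power series whose 1-jet is that of Lemma 2. By (C2), the maximal minors of $f\mapsto p\wedge f$ on $Y'$ vanish together only at $p=0$. By the Nullstellensatz, the ideal they generate contains all monomials in $p$ of some degree $n_0$. By Cramer's rule, each minor, with $p$ replaced by $\partial$, annihilates every closed $Y'$-valued form. Consequently:

$(*)$ A closed, $Y'$-valued, homogeneous 2-form of degree at least $n_0$ vanishes.

It follows that the truncation $\ker\Sigma_n\to\ker\Sigma_{n-1}$ at the origin is injective for $n\ge n_0$. The dimensions of these kernels therefore stabilize at the dimension $\nu(B)$ of the space of formal solutions of (5). Choose $B$ with the smallest $\nu$, and choose $n\ge n_0$ with $\dim\ker\Sigma_n=\nu$. Suppose that $\nu>0$. Let $f$ be a nonzero formal solution, and let $f_j$ be its lowest homogeneous part, of degree $j\le n$.

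Let $\beta$ be closed and homogeneous of degree $m\ge n+2$. The series $B$ and $B+\beta$ have the same $\Sigma_n$. By minimality of $\nu$, every element of its kernel extends to a formal solution for $B+\beta$. There is thus such a solution $f+u$ with $u=O(|x|^{n+1})$. Subtracting the equations for $f$ gives $\mathrm du=0$ and, modulo $O(|x|^{m+j})$,

$$\langle u,i_\mu B\rangle=0,\qquad [u,B]=0,\qquad \langle u,\partial_\mu B\rangle=-\langle f_j,\partial_\mu\beta\rangle.$$

By $(*)$, $u$ has no terms of degree below $m+j-1$. Its part of that degree is closed and $Y$ valued, and it determines $\langle f_j,\partial_1\beta\rangle$ linearly. By Lemma 1, as $\beta$ varies, the forms $\langle f_j,\partial_1\beta\rangle$ span only $O(m^2)$ dimensions.

This bound leads to a contradiction. Choose a constant 1-form $\alpha$ with $\langle f_j,\alpha\rangle=i_v\mathrm d^4x\ne0$, which defines a polynomial vector field $v$. Take $\beta=\mathrm d\phi\wedge\alpha$, with $\phi$ homogeneous of degree $m+1$. Then

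$$\langle f_j,\partial_1\beta\rangle=v(b)\,\mathrm d^4x,$$

where $b=\partial_1\phi$ is an arbitrary homogeneous polynomial of degree $m$.

Expand $v=\sum_w x^w\sum_\mu c_{w\mu}\,x^\mu\partial_\mu$ in Laurent monomials $x^w$, and let $w$ be lexicographically largest with $c_w\neq0$. For a multi-index $I$,

$$v(x^I)=(c_w\cdot I)\,x^{I+w}+\text{lexicographically smaller terms}.$$

So the $v(x^I)$ with $c_w\cdot I\ne0$ are linearly independent. At most $(m+1)^2$ multi-indexes of degree $m$ have $c_w\cdot I=0$. The span therefore has dimension at least $\binom{m+3}{3}-(m+1)^2$, which is impossible for large $m$.

Hence $\nu=0$, and some maximal minor of $\Sigma_n$ is a nonzero polynomial on the complex vector space of closed $(n+1)$-jets. It is then nonzero on a dense set of real jets. ∎

This fixes the integer $n$ of the theorem. To pass from jets to solutions, the Nash–Gromov implicit function theorem (Sec. 2.3.2 of Ref. [13]) is used in the following form.

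Let $\mathcal D$ be a smooth nonlinear differential operator with values in a vector bundle. Suppose that, whenever a fixed finite jet of $u$ lies in an open set $\mathcal A$, the linearization at $u$ has a right inverse that is a differential operator depending smoothly on that jet. Then there is an integer $s$ with the following property. Fix $\rho>0$, a compact set $Q$, and a smooth $u_0$ with jets in $\mathcal A$. If $u-u_0$ and $h$ are smooth, supported in $Q$ and sufficiently small in $C^s$, then there is a smooth $u'$, with jets in $\mathcal A$, such that $\mathcal Du'=\mathcal Du+h$. Moreover, $u'=u$ at distance greater than $\rho$ from the support of $h$.

**Proof of (iii).** Let $u=(\Lambda,e,A)$, where $\Lambda$ takes values in the Lorentz group and $A$ is a Lorentz-valued 1-form. Set

$$\mathcal Du=\mathrm dA-\Lambda\,K(e\wedge e)\,\Lambda^{-1},\qquad \omega=\Lambda^{-1}\mathrm d\Lambda. \tag{10}$$

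If $\mathcal Du=0$, then $R=0$ and $\mathrm DB=0$, so the equations of motion hold. Under $\delta\Lambda=\Lambda\lambda$, $\delta e^a=\theta^\mu e^a_\mu$ and $\delta A=\Lambda\alpha\Lambda^{-1}$, one finds

$$\delta(\mathcal Du)=-\Lambda(Pz)\Lambda^{-1}.$$

By Eq. (6), the implicit function theorem applies with $\mathcal A$ the set of regular jets.

Place the origin at the given point. Call $u$ a solution of order $m$ if $\Lambda(0)=1$, $e^a(0)=\mathrm dx^a$ and $\mathcal Du=O(|x|^{m+1})$. A solution of order zero always exists. Suppose that $B_0=K(0)(\mathrm dx\wedge\mathrm dx)$ obeys (C1), which by Lemma 2 holds for an open dense set of $K(0)$. Then a solution of order $m-1$ can be improved to order $m$.

Indeed, let $\zeta$ be the part of $\mathcal Du$ of degree $m$. Lemma 1 gives homogeneous $\alpha$, $\theta$ and $\lambda$ with $\mathrm d\alpha+\zeta=\theta\cdot B_0+[\lambda,B_0]$. Replacing $u$ by $(\Lambda\exp\lambda,\ e^a+\theta^\mu e^a_\mu,\ A+\alpha)$ removes $\zeta$ and leaves the lower Taylor coefficients unchanged.

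Conjugation by $\Lambda$ turns (5) into the same system with $\omega=0$ and with $B$ replaced by $\Lambda B\Lambda^{-1}$. So a solution of order $n+1$ is regular at the origin exactly when the closed jet of $\mathrm dA$ is regular. Let $\mathcal G$ be the set of $(n+1)$-jets of $K$ that obey (C1) and admit a regular solution of order $n+1$.

The set $\mathcal G$ is dense. To see this, start from any jet obeying (C1) and any solution of order $n+1$. Use Lemma 3 to perturb $\mathrm dA$ to a regular closed jet, keeping $\Lambda$ and $e$ fixed. The equation $K'(e\wedge e)=\Lambda^{-1}\mathrm dA\,\Lambda$ then defines a nearby jet $K'\in\mathcal G$.

By the Tarski–Seidenberg theorem, $\mathcal G$ is semialgebraic. Its complement is thus a semialgebraic set with empty interior, and so it lies in the zero set of a nonzero polynomial [14]. This polynomial is $\mathcal P$.

If $\mathcal P\ne0$, continue the recursion from a regular solution of order $n+1$ to order $\max(s,n+1)$. This gives a smooth $u_0$ that is regular on a small ball. Let $\chi$ be a cutoff that equals one near the origin. Then $h=-\chi(x/\varepsilon)\,\mathcal Du_0$ tends to zero in $C^s$ as $\varepsilon\to0$. For small $\varepsilon$, the implicit function theorem gives a smooth regular $u'$ with $\mathcal Du'=0$ near the origin. ∎

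**Proof of (iv).** Take a ball $U_3$ with $U_2\Subset U_3\Subset U$. A sufficiently close solution is regular on $U_3$, and hence flat by (ii). Radial parallel transport and the homotopy formula of the Poincaré lemma represent the two solutions there by nearby zeros $u_0$ and $u_1$ of $\mathcal D$.

Use a cutoff to form a $u$ that equals $u_1$ inside, and $u_0$ outside, a closed shell contained in $U_2\setminus\overline U_1$. Then $h=-\mathcal Du$ is small and supported in the shell. Apply the implicit function theorem with $\rho$ smaller than the distance from the shell to $\partial U_1\cup\partial U_2$. ∎

Note that (iv) applies to $((1+\tau)e^a,\omega)$ for a small constant $\tau$. It yields two exact solutions, with the same $k$, that agree outside an arbitrarily small ball but have different metrics inside it. Initial data on a hypersurface that misses the ball cannot distinguish them. Thus, in the regular sector, the metric is not a gauge-invariant quantity, and small coefficients do not preserve the initial value formulation of General Relativity.

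Flatness also spreads beyond the regular points. On any solution, $R$ obeys (5), and

$$\mathrm Di_\mu B=\partial_\mu B+[i_\mu\omega,B]\equiv(\partial_\mu K)(e\wedge e)\pmod V, \tag{11}$$

with $V$ evaluated at the point in question. The vierbein can be normalized at that point by a linear change of coordinates. Hence (C2) depends only on the 1-jet of $k$. Its failure is an algebraic condition, so by Lemma 2 it holds generically.

Near a point where (C2) holds, $(*)$ expresses the $n_0$-jet of $R$ smoothly and linearly in terms of its $(n_0-1)$-jet. The latter then obeys a linear ordinary differential equation along every curve. So the set where $R$ vanishes to infinite order is open as well as closed. On a connected region where (C2) holds, a single regular point therefore forces $R=0$ everywhere.

The genericity assumption in (iii) cannot be dropped. Take $k_{abcd}=\gamma(x)(\eta_{ac}\eta_{bd}-\eta_{ad}\eta_{bc})$, which is a nondynamical version of the Barbero–Immirzi field [15]. With $\star$ the internal dual, $\mathrm DB=0$ reads

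$$T^a\wedge e^b-e^a\wedge T^b=(1+\gamma^2)^{-1}\,\mathrm d\gamma\wedge\big[(\star-\gamma)(e\wedge e)\big]^{ab}.$$

As in Ref. [15], the torsion is linear in $\mathrm d\gamma$, and $e^a\wedge T_a$ is a nonzero constant multiple of $(1+\gamma^2)^{-1}{*\mathrm d\gamma}$, where $*$ is the Hodge dual of the metric $g$. Equations (5) and (11) give $\partial_\mu\gamma\;R^{ab}\wedge e_a\wedge e_b=0$. The identity

$$\mathrm d(e^a\wedge T_a)=T^a\wedge T_a-R^{ab}\wedge e_a\wedge e_b$$

then yields $\Box\gamma=O(|\mathrm d\gamma|^2)$ wherever $\mathrm d\gamma\ne0$.

Now let $\gamma=\tau|x|^4$, where $|x|$ is the Euclidean norm of the coordinates and $\tau\neq0$. The quadratic terms of the last equation require the matrix $H=(g^{\mu\nu}(0))$ to satisfy $(\operatorname{tr}H)\,\mathbb 1+2H=0$. This forces $H=0$. Hence no solution exists in any neighborhood of the origin, however small $\tau$ is.

In conclusion, the breaking of local Lorentz transformations and covariant diffeomorphisms does not leave the minimal gravity sector without gauge symmetries. For generic coefficients, the vacuum equations have smooth local solutions, and on these solutions a remnant of the BF shift symmetry makes every linear perturbation pure gauge. The results are local and assume no matter or cosmological constant, and $n$ and $\mathcal P$ are shown to exist but are not computed. Regions with $R\ne0$ have $\Delta=0$, so the transformation (8) vanishes there, and it is not decided here whether other symmetries act on them. A similar dependence of the gauge structure on the sector is known in higher-dimensional Chern–Simons theories [16].
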